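# Document Listing on Repetitive Collections by Counting Differences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Consider a document of length $n$ and $D-1$ copies of it, with $s$ single-character edits applied to ranges or subtrees of copies. Navarro showed how to index this collection in $O((n\log\sigma+s\log^2N)\log D)$ bits and list the $\mathit{ndoc}$ documents containing a pattern of length $m$ in time $O(m\log^{1+\epsilon}N\cdot \mathit{ndoc})$. We give a short proof that relies only on three textbook data structures. It also removes the factor $\log D$ from the space and the factor $\log^\epsilon N$ from the time. Instead of merging lists of documents, we compute how the number of occurrences changes from each document to the next.

## 1. Introduction

### The problem

Let $T_1,\dots,T_D$ be strings of total length $N$ over the alphabet $[1,\sigma]$, with $|T_1|=n$ and $D,\sigma\ge2$. *Document listing* asks, given a pattern $P[1..m]$, for the $\mathit{ndoc}$ indices $d$ such that $P$ occurs in $T_d$. We work on the word RAM. A word has $\Theta(\log N)$ bits and can hold a letter or a document number. Logarithms are binary by default.

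In Navarro's model [14, §5.1], the documents $T_2,\dots,T_D$ are copies of $T_1$ subjected to $s$ single-character insertions, deletions and substitutions. Each edit affects a range of copies. A subtree of a version tree is such a range when the versions are numbered in preorder. An edit is made where its range begins and undone where it ends. Hence, writing ed for edit distance,

$$e:=\sum_{d=2}^{D}\operatorname{ed}(T_{d-1},T_d)\le 2s .$$

This is the only property of the model that we use. Note also that $e\le 2N$.

### Previous results

Muthukrishnan [13] solved document listing in optimal time with $O(N\log N)$ bits, and Sadakane [16] reduced the space to that of a compressed suffix array plus $O(N)$ bits. Indexes for repetitive collections were given by Claude and Munro [3], Gagie et al. [9], and Cobas and Navarro [5]. The last takes $O(m+\mathit{ndoc}\log N)$ time. None of these three papers combines a worst-case space bound in terms of $n$ and $s$ with a useful time bound. Gawrychowski et al. [10, §12] study the related problem of listing pattern occurrences in a history of edits.

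The best previous worst-case result that I know for this model is the following. I know of no proof of it other than the original.

**Theorem (Navarro [14, Theorem 2]).** For every constant $\epsilon>0$, the collection can be represented in $O((n\log\sigma+s\log^2N)\log D)$ bits so that document listing takes time $O(m\log^{1+\epsilon}N\cdot\mathit{ndoc})$ if $\mathit{ndoc}>0$, and time $O(m\log N)$ if $\mathit{ndoc}=0$.

### What is new

**Theorem 1.** If $e\ge1$, the collection can be represented in
$$O(n\log\sigma+e\log^2N)\ \text{ bits}$$
so that document listing takes worst-case time
$$O\big(m\log N\cdot(1+\mathit{ndoc})\big).$$
The query also returns the number of occurrences of $P$ in each listed document.

Since $e\le2s$, this implies Navarro's theorem. (If $e=0$, all documents are equal, and it suffices to store $D$, $T_1$ and tool (A) below for $T_1$.) It also answers the question, asked in the conclusions of [14], of whether the factor $\log D$ can be removed.

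The proof is simpler in two main ways.

1. **It has no document lists.** The proof in [14] attaches a document list to every grammar symbol and concatenates these lists at every node of a wavelet tree. The resulting arrays are too large to store. That proof therefore needs run-length compressed range-minimum structures, a bound on the number of runs, and a new listing algorithm that works without reading the values being minimized. We use an identity (Lemma 2) that reduces the problem to at most $4e$ weighted points. These are few enough to store in an ordinary range tree.

2. **It has no hashing.** To search for all prefixes and suffixes of $P$ in $O(m\log N)$ time, [14] imports z-fast tries, collision-free Karp–Rabin fingerprints and real-time extraction from grammars. We replace all three by a variant of binary search (Lemma 4), which I have not seen elsewhere.

Several ingredients are known. Turning the splits of a pattern into rectangles is due to Kärkkäinen and Ukkonen [12], and was applied to grammars by Claude and Navarro [4]. The table in Section 2 is the "weave" of version control [15]. Lemma 3 is path copying [6], and gives essentially the grammar size used in [14]. Lemma 4 processes suffixes in the order of backward search [7]. Lemma 5 is a standard combination of ideas from [11, 13, 16]. All four lemmas are proved here.

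### Tools

We use only these three results without proof.

**(A) FM-index** [7, 8]. A single string of length $n\le N$ can be indexed in $O(n\log\sigma)$ bits so that the occurrences of $P$ in it are counted in $O(m\log N)$ time. (If $\sigma>n$, first rename the letters through a sorted table of those that occur.)

**(B) Layered range tree** [2, Ch. 5]. A multiset of $p\ge2$ points in the plane can be stored in a family of arrays, using $O(p\log p)$ words in all. Given an axis-parallel rectangle, one finds in $O(\log p)$ time $O(\log p)$ subarrays that together list exactly the points in the rectangle, each once.

**(C) Range minima** [1]. With $O(1)$ extra words per entry of an array, the position of a minimum or maximum of any subarray is found in $O(1)$ time.

## 2. The difference between consecutive documents

Write the documents as the rows of a table whose cells are letters or blanks. Row 1 is $T_1$. To make row $d$, copy row $d-1$ and apply a shortest sequence of edits leading to $T_d$. A substitution overwrites a cell. A deletion blanks a cell. An insertion opens a new column, blank in all earlier rows.

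This uses at most $n+e$ columns. Add blank columns until their number $L$ is the power of two with $n+e<L\le2(n+e)$. Then $L=O(N)$. If rows $d-1$ and $d$ differ in $e_d$ columns, then $\sum_d e_d\le e$. For an interval $I$ of columns, let $T_d\langle I\rangle$ be the string of letters that row $d$ has in $I$.

Fix $d\ge2$. Partition the columns into consecutive intervals $I_1,\dots,I_t$, with $t=2e_d+1$: the $e_d$ single columns where rows $d-1$ and $d$ differ, and the possibly empty gaps around them. For each $i<t$ and each row $j\in\{d-1,d\}$, create a **cut** $(U,V)$ with **sides**

$$U=T_j\langle I_i\rangle,\qquad V=T_j\langle I_{i+1}\cup\dots\cup I_t\rangle .$$

The cut has **color** $d$. Its **weight** is $+1$ if $j=d$ and $-1$ if $j=d-1$. Discard cuts with an empty side. Over all $d$, this gives a multiset of at most $4e$ cuts.

For $1\le k<m$, say that $(U,V)$ **matches at $k$** if $U$ ends with $P[1..k]$ and $V$ starts with $P[k+1..m]$. Let $c_d$ be the number of occurrences of $P$ in $T_d$.

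**Lemma 2.** Let $m\ge2$.

(i) For $d\ge2$,
$$c_d-c_{d-1}=\sum_{k=1}^{m-1}\big(\text{total weight of the cuts of color $d$ that match at $k$}\big).$$

(ii) At most $2\,\mathit{ndoc}$ colors have a cut that matches at some $k$.

*Proof.* (i) For $j\in\{d-1,d\}$, consider the factorization $T_j=T_j\langle I_1\rangle\cdots T_j\langle I_t\rangle$. An occurrence of $P$ that lies inside one factor lies inside a gap, because $m\ge2$. The two rows agree on the gaps, so these occurrences cancel in $c_d-c_{d-1}$.

Every other occurrence starts in some factor $T_j\langle I_i\rangle$ and leaves it after exactly $k$ letters, where $1\le k<m$. For given $j$, $i$ and $k$, there is one such occurrence if the corresponding cut matches at $k$, and none otherwise. A discarded cut never matches.

(ii) If a cut $(U,V)$ of color $d$ matches, then $P$ occurs in $UV$, which is a substring of $T_{d-1}$ or of $T_d$. ∎

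It remains to evaluate the sums in (i). Sections 3 and 4 turn "matches at $k$" into membership in a rectangle. Section 5 adds up the weights in a rectangle by color.

## 3. A small grammar for the sides

Say that a set $S$ of nonempty strings **has height $h$** if its members can be given **levels** in $\{0,\dots,h\}$ so that every member of length at least 2 is the concatenation of two members of smaller level.

**Lemma 3.** The sides of all cuts belong to a set $S$ of height $\log L$, consisting of substrings of the documents, with
$$|S|=O\big(\min\{L,\;L/\log_\sigma L\}+e\log L\big).$$

*Proof.* Call an interval of columns *dyadic* if it arises from $[1,L]$ by halving zero or more times. Let $S$ consist of the nonempty strings of the following two forms, where $J$ ranges over the dyadic intervals:

- (a) $T_d\langle J\rangle$, for every row $d$;
- (b) $T_d\langle I\cap J\rangle$, for every side $T_d\langle I\rangle$ of a cut.

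Taking $J=[1,L]$ shows that $S$ contains every side.

Let the level of $X\in S$ be the least $\ell$ such that $X$ arises from an interval $J$ with $|J|=2^\ell$. If $|X|\ge2$, the two halves of that $J$ split $X$ as $YZ$. Neither $Y$ nor $Z$ is empty, since $\ell$ is least. So both are members of smaller level.

We now count, starting with form (a) in row 1. There are fewer than $2L$ dyadic intervals. For the other bound in the minimum, put $\tau=\frac12\log_\sigma L$. Fewer than $2L/\tau$ dyadic intervals are longer than $\tau$. The rest give strings of length at most $\tau$, and at most $2\sigma^\tau=2\sqrt L=O(L/\tau)$ such strings exist.

In a row $d\ge2$, form (a) gives a new string only if $J$ contains a column where rows $d-1$ and $d$ differ. This adds at most $e(1+\log L)$ strings over all rows.

Form (b) gives a new string only if $J$ meets both $I$ and its complement. At most two dyadic intervals of each length do so. This adds $O(\log L)$ strings for each of the at most $8e$ sides. ∎

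## 4. Prefix search without hashing

**Lemma 4.** Let $S$ be a set of height $h\ge1$, with $r$ strings of length at most $L$. One can assign an integer $y(X)\in[0,2r)$ to each $X\in S$ and build a structure with the following property. Given $P[1..m]$, it computes for each nonempty suffix $Q$ of $P$ an interval that contains $y(X)$ exactly when $X$ starts with $Q$. The total time is $O(m(h+\log r))$. The space is $O(r\log(rL))$ bits, plus $O(\log\sigma)$ bits for each one-letter member of $S$.

*Proof.* Let $\infty$ be a new symbol, larger than every letter. Order strings lexicographically, with each string preceding its extensions. Every string between $Y$ and $Y\infty$, inclusive, starts with $Y$.

For each $X\in S$, make two **keys**, $X$ and $X\infty$, both with the level of $X$. Sort the $2r$ keys. For any string $Q$, let $\operatorname{rank}(Q)$ be the number of keys smaller than $Q$. For every key $K$,

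$$K<Q\iff\operatorname{rank}(K)<\operatorname{rank}(Q).\tag{1}$$

Put $y(X)=\operatorname{rank}(X)$. For a suffix $Q$ of $P$, the string $X$ starts with $Q$ exactly when $Q\le X<Q\infty$. By (1), this means $\operatorname{rank}(Q)\le y(X)<\operatorname{rank}(Q\infty)$. So it suffices to rank all nonempty suffixes of $P$, and then all those of $P\infty$. In each case we go from the shortest suffix to the longest.

To rank a suffix $Q$, we keep a **window** $W$ of consecutive keys, such that all keys before $W$ are smaller than $Q$ and all keys after $W$ are at least $Q$. At first $W$ holds all the keys. When $W$ is empty, the rank is known.

*Claim. A key $K$ of minimum level in $W$ can be compared with $Q$ in $O(1)$ time.*

If $K$ is $a$ or $a\infty$ for a letter $a$, compare directly. Otherwise $K=YK'$, where $Y\in S$ has smaller level than $K$, and $K'$ is a key. We store $|Y|$ and $\operatorname{rank}(K')$ with $K$.

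We have $Y<K<Y\infty$. The keys $Y$ and $Y\infty$ are not in $W$, because their level is too small. So $Y$ comes before $W$ and $Y\infty$ comes after it, which gives $Y<Q\le Y\infty$. Hence $Q=YQ'$ for a shorter nonempty suffix $Q'$, whose rank we already know. Finally, by (1),
$$K<Q\iff K'<Q'\iff\operatorname{rank}(K')<\operatorname{rank}(Q').$$
This proves the claim.

The search proceeds in rounds. Let $\ell$ be the minimum level in $W$, and split $W$ into halves whose sizes differ by at most one. Compare $Q$ with the last level-$\ell$ key of the left half and the first level-$\ell$ key of the right half, whenever they exist. At least one does. Removing the compared keys cuts $W$ into at most three parts, and the comparisons select one part as the new window.

Each part is either properly contained in a half or has no key of level $\ell$. So every round shrinks the window to at most half its size or raises its minimum level. There are therefore $O(h+\log r)$ rounds.

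The keys compared in a round depend only on $W$, so we precompute the search as a ternary decision tree. The windows of a node's children are disjoint and exclude the keys compared at that node. Thus each key is compared at only one node, and there are at most $2r$ internal nodes. Each takes $O(\log(rL))$ bits, with the letters kept in a separate table. A round then takes $O(1)$ time. ∎

## 5. Adding weights by color

**Lemma 5.** Consider $O(e)$ points in the plane, each with a color and a weight $\pm1$, where coordinates and colors fit in a word. They can be stored in $O(e\log N)$ words so that the following holds. Given a rectangle whose points have $q$ distinct colors, we can add the total weight of each of these colors in the rectangle to a counter for that color. This takes $O((1+q)\log N)$ time and touches no other counter.

*Proof.* Keep one counter for each color that is used, and let each point hold a pointer to its counter. By (B), it suffices to handle one subarray $[a,b]$ in $O(1+q)$ time, using $O(1)$ words per array entry.

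For each entry $i$, store:

- the position $\operatorname{prev}(i)$ of the previous entry of the same color, or $-\infty$ if there is none;
- the position $\operatorname{next}(i)$ of the next entry of the same color, or $+\infty$ if there is none;
- the total weight $\operatorname{sum}(i)$ of the entries of that color up to and including $i$.

An entry $i\in[a,b]$ is the first of its color in $[a,b]$ exactly when $\operatorname{prev}(i)<a$. To list these entries, use (C) to find the entry $i$ with least $\operatorname{prev}(i)$ in the current range, initially $[a,b]$. If $\operatorname{prev}(i)\ge a$, stop. Otherwise report $i$ and recurse on both sides of it, with the same threshold $a$. Only a report causes further calls, so this takes $O(1+q)$ time. The last entry of each color is found symmetrically, using next.

If a color has first entry $i$ and last entry $j$ in $[a,b]$, its total weight there is $\operatorname{sum}(j)-\operatorname{sum}(i)+\operatorname{weight}(i)$. So for each first entry $i$ we add $\operatorname{weight}(i)-\operatorname{sum}(i)$ to its counter, and for each last entry $j$ we add $\operatorname{sum}(j)$. ∎

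## 6. Proof of Theorem 1

**The index.** Let $S$ be the set from Lemma 3. We store four things.

1. The string $T_1$, its FM-index, the number $D$, and the list of the $e$ edits. These determine the collection and take $O(n\log\sigma+e\log N)$ bits.

2. The structure of Lemma 4 for $S$, and a second one for the reversed strings of $S$, which also form a set of height $\log L$. Let $y(X)$ be the number assigned to $X$ by the first, and $x(X)$ the number assigned to the reverse of $X$ by the second. Since $e<L$, Lemma 3 gives $\log|S|=O(\log L)$. At most $n+e$ distinct letters occur. So the space in bits is
$$O(|S|\log L+L\log\sigma)=O(L\log\sigma+e\log^2L)=O(n\log\sigma+e\log^2N).$$

3. The structure of Lemma 5, holding for each cut $(U,V)$ the point $(x(U),y(V))$ with the color and weight of the cut. This takes $O(e\log^2N)$ bits. The counters are zero between queries.

4. For one-letter patterns, the sorted list of all triples $(P,d,c_d-c_{d-1})$ with $c_d\ne c_{d-1}$. An edit changes the counts of at most two letters, so there are at most $2e$ triples. They take $O(e\log N)$ bits.

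The total is $O(n\log\sigma+e\log^2N)$ bits.

**Finding the differences.** A query first lists all nonzero differences $c_d-c_{d-1}$ in order of $d$. There are at most $2\,\mathit{ndoc}$ of them, since each requires $c_d>0$ or $c_{d-1}>0$.

If $m=1$, find them in item 4 by binary search, in $O(\log N+\mathit{ndoc})$ time.

If $m\ge2$, run the first structure of item 2 on $P$ and the second on the reverse of $P$. This takes $O(m\log N)$ time. For each $k\in[1,m-1]$, it gives an $x$-interval for the strings that end with $P[1..k]$ and a $y$-interval for the strings that start with $P[k+1..m]$. Their product is a rectangle that contains exactly the points of the cuts that match at $k$.

Apply Lemma 5 to these $m-1$ rectangles, recording which counters are touched. By Lemma 2(ii), at most $2\,\mathit{ndoc}$ colors are involved, so this takes $O(m\log N\cdot(1+\mathit{ndoc}))$ time. By Lemma 2(i), the counter of each touched color $d$ now holds $c_d-c_{d-1}$, and all other differences are zero. Sort the touched colors, then read and reset their counters, in $O(\mathit{ndoc}\log N)$ time.

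**Listing the documents.** Obtain $c_1$ from the FM-index in $O(m\log N)$ time. The nonzero differences divide $[1,D]$ into at most $2\,\mathit{ndoc}+1$ intervals on which $c_d$ is constant. A running sum starting from $c_1$ gives the value on each interval. Skip the intervals with value zero, and output $(d,c_d)$ for every $d$ in the others. This takes $O(1+\mathit{ndoc})$ further time.

The whole query takes $O(m\log N\cdot(1+\mathit{ndoc}))$ time. ∎
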